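\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}_2}
\DeclareMathOperator{\dist}{dist}

\title{The locking region of a forced modulated wave}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 34C15, 34D06; Secondary: 34C14, 34C29}
\keywords{Frequency locking, modulated waves, resonance, averaging}

\begin{document}

\begin{abstract}
A stable modulated wave of an $\mathbb S^1$-equivariant laser model is forced by a signal with amplitude $\gamma$, wave frequency $\alpha$ and modulation frequency $\beta$. Locking of the modulation frequencies was known to occur for large $\alpha$ and $1/\alpha\ll\gamma\ll\alpha$, under nondegeneracy conditions. We give locking conditions that are necessary and sufficient up to thin boundary strips. For large $\alpha$ the known locking law holds for all $\gamma\ll\alpha$ outside explicit small neighborhoods of the resonances. In particular it holds for $\gamma\ge\alpha^{2-m}$ if the signal is of class $C^m$. This lower bound is optimal. For every nonresonant $\alpha$, large or not, we determine the boundaries of the locking region down to $\gamma=0$, and for smooth systems and irrational frequency ratios we do so to all orders in $\gamma$.
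\end{abstract}

\maketitle

\section{Introduction}

Our subject is the forced system
\begin{align}
\frac{dx}{dt}&=f(x)+g(x)|y|^2,\label{sx}\\
\frac{dy}{dt}&=h(x)y+\gamma e^{i\alpha t}a(\beta t)\label{sy}
\end{align}
for $x\in\R^n$ and $y\in\mathbb C$, with positive parameters $\alpha,\beta,\gamma$. The maps $f,g:\R^n\to\R^n$ and $h:\R^n\to\mathbb C$ are of class $C^l$, $l\ge5$. The signal $a:\R\to\mathbb C$ is $2\pi$-periodic and of class $C^m$, $2\le m\le l$. For $\gamma=0$ the system is supposed to possess a stable modulated wave
\[
x=x_0(\beta_0t),\qquad y=y_0(\beta_0t)e^{i\alpha_0t},
\]
where $x_0,y_0$ are $2\pi$-periodic and $\beta_0>0$. This wave and its rotations fill an invariant torus
\[
\cT=\{(x_0(\psi),e^{i\varphi}y_0(\psi)):\ \psi,\varphi\in\R\}.
\]
In optical terms, $x$ is the carrier density and $y$ the field of a self-pulsating laser into which modulated light is injected. One wants to know when the pulsation adopts the frequency $\beta$.

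Recke, Samoilenko, Teplinsky, Tkachenko and Yanchuk \cite[Theorem 2.3]{RSTTY} gave a sufficient condition. It involves a periodic function $G$, recalled in \eqref{G}, with minimum $G_-$ and maximum $G_+$. Suppose that all critical points of $G$ are nondegenerate, that
\begin{equation}\label{old}
\frac{\mu^*}{\alpha}<\gamma<\mu_*\alpha,\qquad G_-<\Delta:=\frac{\alpha^2}{\gamma^2}(\beta-\beta_0)<G_+,
\end{equation}
and that $\Delta$ keeps a fixed distance from all critical values of $G$. Then every solution that comes close to $\cT$ satisfies
\begin{equation}\label{lock}
\|x(t)-x_0(\beta t+\sigma)\|+\bigl||y(t)|-|y_0(\beta t+\sigma)|\bigr|<\varepsilon
\end{equation}
for some $\sigma$ and all large $t$. The constants $\mu^*,\mu_*$ depend on $\varepsilon$ and on that distance. The first condition in \eqref{old} forces $\alpha$ to be large and cuts off the tip of the locking region. Nothing is asserted for other parameters.

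One would like to have the law ``locking occurs if and only if $G_-<\Delta<G_+$'' for all small $\gamma/\alpha$, and a counterpart of it when $\alpha$ is not large. In outline, we prove the following.
\begin{itemize}
\item For large $\alpha$ the law holds in both directions, interior critical values included, outside small boxes around the resonances $\alpha-\alpha_0\in\beta\Z$. The bound $\mu^*/\alpha$ improves to $\alpha^{2-m}$, and to an exponentially small bound for analytic data. Away from the resonances no lower bound is needed.
\item The law is false without these exceptions. The height and the width of the boxes are in general optimal up to constant factors, and so is the bound $\alpha^{2-m}$.
\item For arbitrary nonresonant $\alpha$ there is a law of the same kind, in which $G$ is replaced by an explicit function $G_\nu$. For smooth data and irrational $(\alpha-\alpha_0)/\beta_0$, the strips in which locking is left undecided are thinner than any power of $\gamma$.
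\end{itemize}

General equivariant systems were treated in \cite{RSTY}, again for large $\alpha$ and away from critical values. As noted there, both averaged terms used in that paper vanish for \eqref{sx}--\eqref{sy}, so it does not enlarge the region \eqref{old}. The case in which $\alpha-\alpha_0$ and $\beta-\beta_0$ are both small is the subject of \cite{RP}. A phase equation for limit cycles under modulated high-frequency forcing was derived in \cite{PN}. For the complicated structure of locking regions of torus maps see \cite{BGKM}.

Our tools are classical in origin: averaging \cite{BM}, asymptotic phases \cite{Gu}, and the removal of nonresonant terms from phase equations, developed to high order in \cite{GNR}. Exponentially small remainders in analytic averaging go back to \cite{Ne}. From \cite{RSTTY} we take the first averaging substitution and the idea of trapping the phase between regions of opposite drift. Instead of constructing an invariant manifold, we correct the asymptotic phases on a whole neighborhood of $\cT$, with estimates that are uniform in $\alpha$.

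Section~\ref{s2} contains the statements. Sections~\ref{s3} and~\ref{s4} prepare the system and the coordinates. Section~\ref{s5} reduces the phase dynamics to a planar system, and Section~\ref{s6} analyzes that system and proves the theorems.

\section{Main results}\label{s2}

For $\gamma=0$ the variables $x$ and $r=|y|$ obey
\begin{equation}\label{red}
\dot x=f(x)+g(x)r^2,\qquad \dot r=\Re h(x)\,r .
\end{equation}
Throughout the paper we make the same assumption on the wave as \cite{RSTTY}.
\begin{itemize}
\item[(H)] $r_0:=|y_0|>0$, and $(x_0,r_0)(\beta_0t)$ is a nonconstant periodic solution of \eqref{red}. Its multiplier $1$ is algebraically simple, and all its other multipliers have modulus less than $1$.
\end{itemize}
We fix $0<\beta_1<\beta_0<\beta_2$ and always assume $\beta\in[\beta_1,\beta_2]$.

In a rotating frame and with rescaled time, the unforced system is given by the vector field
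\[
X(x,y)=\beta_0^{-1}\bigl(f(x)+g(x)|y|^2,\ (h(x)-i\alpha_0)y\bigr).
\]
Let $\phi^s$ be its flow and $Z_0=(x_0,y_0)$. Every point $Z$ near $\cT$ has \emph{asymptotic phases} $\Psi(Z),\Phi(Z)\in\R/2\pi\Z$, determined by
\[
\phi^s(Z)-\bigl(x_0(\Psi+s),e^{i\Phi}y_0(\Psi+s)\bigr)\to0\qquad(s\to\infty).
\]
They are $C^l$ functions of $Z$ (Lemma~\ref{Lcoord}). If $2\pi$ is not the least period of $(x_0,r_0)$, we work on the finite covering of a neighborhood of $\cT$ on which they are single-valued.

Let $\partial_y,\partial_{\bar y}$ be the Wirtinger derivatives, and put
\[
P(\psi)=\partial_y\Psi(Z_0(\psi)),\qquad Q(\psi)=\partial_y\Phi(Z_0(\psi)).
\]
Along $Z_0$ the gradients of $\Psi$ and $\Phi$ solve the adjoint variational equation, so $P,Q\in C^l$. The function of \cite[Sec.~6]{RSTTY} is
\begin{equation}\label{G}
G(\theta)=\frac1{2\pi}\int_0^{2\pi}(g\cdot\nabla_x\Psi)(Z_0(\theta+s))\,|a(s)|^2\,ds .
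\end{equation}
The strength of the $k$-th resonance is measured by
\begin{equation}\label{ck}
(c_k,d_k)(\theta)=\frac1{2\pi}\int_0^{2\pi}(P,Q)(\theta+s)\,a(s)e^{iks}\,ds,\qquad k\in\Z .
\end{equation}
For $k\notin\Z$ we put $c_k=d_k=0$. We use the parameters
\[
\nu=\frac{\alpha-\alpha_0}{\beta},\qquad
\mu=\frac{\gamma}{\sqrt{\beta^2+(\alpha-\alpha_0)^2}},\qquad \delta=\nu-k,
\]
where $k$ is a point of $\frac12\Z$ nearest to $\nu$. Thus $|\delta|\le\frac14$.

A solution of \eqref{sx}--\eqref{sy} is \emph{nearby} if its distance from $\cT$ is less than $\delta_0$ at some time $t_0$. Here $\delta_0>0$ depends only on the unforced system. For small $\mu$ such a solution stays close to $\cT$ (Lemma~\ref{Ltrap}), so $\psi(t)=\Psi(x(t),y(t))$ has a continuous real lift on $[t_0,\infty)$. We say that the solution
\begin{itemize}
\item is \emph{frequency locked} if $\psi(t)-\beta t$ is bounded on $[t_0,\infty)$;
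\item is \emph{$\varepsilon$-locked} if \eqref{lock} holds for some $\sigma$ and all large $t$;
\item \emph{drifts} if $\liminf_{t\to\infty}|\psi(t)/t-\beta|>0$.
\end{itemize}

\begin{theorem}\label{T1}
For every $\varepsilon>0$ there are $\alpha_*,\mu_*,M>0$ with the following property. Let $\alpha\ge\alpha_*$ and $0<\gamma\le\mu_*\alpha$, and suppose that
\begin{equation}\label{box}
\begin{gathered}
\gamma\ge M\alpha^2\|c_k\|_{C^0}\qquad\text{or}\\
|\alpha-\alpha_0-k\beta|\ge M\alpha^2\|c_k\|_{C^0}\bigl(\|c_k\|_{C^1}+\|d_k\|_{C^0}\bigr).
\end{gathered}
\end{equation}

(i) If $G_-+\varepsilon\le\Delta\le G_+-\varepsilon$, then every nearby solution is frequency locked. It is also $\varepsilon$-locked, provided that there is no interval on which $G$ is constant.

(ii) If $\Delta\le G_--\varepsilon$ or $\Delta\ge G_++\varepsilon$, then every nearby solution drifts.
\end{theorem}

\begin{corollary}\label{Cor}
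In Theorem~\ref{T1}, condition \eqref{box} may be replaced by
\[
\gamma\ge\alpha^{2-m}\qquad\text{or}\qquad\dist(\alpha-\alpha_0,\beta\Z)\ge\alpha^{3-2m}.
\]
If $f,g,h,a$ are real analytic, both powers of $\alpha$ may be replaced by $e^{-\kappa\alpha}$ with some $\kappa>0$.
\end{corollary}

Already the case $m=3$ contains \cite[Theorem 2.3]{RSTTY}. The next theorem shows that the boxes excluded by \eqref{box} are really exceptional.

\begin{theorem}\label{T2}
Suppose that, along a sequence of integers $k\to\infty$, there are $t_k>0$ such that $(c_k,d_k)/t_k\to(c_*,d_*)$ in $C^2$. Then there are $M,\varepsilon_0>0$ such that (i) and (ii) hold for all large $k$ in the sequence and all $\Delta\in[G_-,G_+]$.

(i) If $c_*$ has no zeros, $\gamma\le k^2t_k/M$ and $\alpha-\alpha_0-k\beta=M\gamma t_k$, then no nearby solution is $\varepsilon_0$-locked.

(ii) If $\Re(ic_*'\bar c_*+c_*\bar d_*)$ has no zeros and
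\[
M\gamma t_k\le|\alpha-\alpha_0-k\beta|\le k^2t_k^2/M,
\]
then every nearby solution drifts.

(iii) Let $f,g,h\in C^\infty$ be any system satisfying (H), let $a\in C^m$ be such that all critical points of $G$ are nondegenerate, and let $\gamma_0(\alpha)=o(\alpha^{2-m})$. After an arbitrarily $C^m$-small change of $a$, the situation (i) occurs along parameters with $\alpha\to\infty$, $\gamma/\alpha\to0$ and $\gamma\ge\gamma_0(\alpha)$. Hence $\alpha^{2-m}$ cannot be replaced by $\gamma_0(\alpha)$ in Corollary~\ref{Cor}.
\end{theorem}

The set in (ii) has height of order $k^2t_k$ and width of order $k^2t_k^2$. These are the dimensions of the box excluded by \eqref{box}.

\medskip\noindent\textbf{Example.} Let $x=(u,\zeta)\in\R\times\mathbb C$ and
\[
\dot u=1-u-|y|^2,\qquad \dot\zeta=(1+i-|\zeta|^2)\zeta+|y|^2-1,
\]
\[
\dot y=(u+i\alpha_0)y+\gamma e^{i\alpha t}a(\beta t),\qquad a(\tau)=\frac{2}{2-e^{-i\tau}} .
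\]
The wave $x_0=(0,e^{i\psi})$, $y_0=1$, $\beta_0=1$ satisfies (H): its nontrivial Floquet exponents are $-2$ and the roots of $z^2+z+2$. The normalized periodic solution of the adjoint equation of \eqref{red} is
\[
p_u=-\sin\psi-\cos\psi,\qquad p_\zeta=(-\sin\psi,\cos\psi),\qquad p_r=-2\sin\psi,
\]
and $\Phi=\arg y$. So $P=-\sin\psi$, $Q=-i/2$ and $G=\frac23\cos\theta$. For $k\ge1$,
\[
2^kc_k=c_*=\tfrac i4e^{i\theta}-ie^{-i\theta},\qquad 2^kd_k=d_*=-\tfrac i2,
\]
and $\Re(ic_*'\bar c_*+c_*\bar d_*)=\frac{15}{16}+\frac38\cos\theta>0$. Thus the locking law holds near the $k$-th resonance when $\gamma\gg k^22^{-k}$. When $\gamma\ll k^22^{-k}$, there are wave frequencies near that resonance for which all nearby solutions drift, although $G_-<\Delta<G_+$.

\medskip
We now drop the assumption that $\alpha$ is large. Put
\[
\mathcal K(\psi,s)=\partial_{\bar y}\bigl((\partial_y\Psi)\circ\phi^s\bigr)(Z_0(\psi)).
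\]
As a function of $s$, this is the sum of a $2\pi$-periodic and an exponentially decaying term. For $\nu\notin\Z$ we may therefore define
\begin{equation}\label{Gnu}
G_\nu(\theta)=\frac{\beta_0(1+\nu^2)}{\pi}\lim_{\varsigma\downarrow0}\Re\int_0^{2\pi}\!\!\int_0^\infty e^{(i\nu-\varsigma)s}\,\overline{a(\tau)}\,a(\tau+s)\,\mathcal K(\theta+\tau,s)\,ds\,d\tau .
\end{equation}
For $\delta\ne0$ we also put
\[
\varkappa_k=(1+|k|)(\|c_k\|_{C^2}+\|d_k\|_{C^2}),\qquad
q=\mu+\frac{\mu\varkappa_k+\mu^2}{|\delta|},\qquad S=1+\frac{\varkappa_k^2}{|\delta|}.
\]
The numbers $\varkappa_k$ are bounded.

\begin{theorem}\label{T3}
There are $C,q_*>0$, independent of $\alpha,\beta,\gamma$, such that the following holds if $\delta\neq0$ and $q\le q_*$.

(i) If $\min G_\nu+CqS<(\beta-\beta_0)/\mu^2<\max G_\nu-CqS$, then every nearby solution is frequency locked.

(ii) If the distance from $(\beta-\beta_0)/\mu^2$ to the range of $G_\nu$ exceeds $CqS$, then every nearby solution drifts.

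Moreover, for all $\nu\notin\Z$,
\begin{equation}\label{pole}
\Bigl\|G_\nu-G-\frac{\beta_0K_k}{\delta}\Bigr\|_{C^0}\le\frac{C}{1+|\nu|},\qquad
K_k:=2(1+k^2)\Re(ic_k'\bar c_k+c_k\bar d_k),
\end{equation}
where $K_k/\delta$ means $0$ if $k\notin\Z$. If $G$ is not constant, then $G_\nu$ is not constant for all $\nu$ outside a discrete subset of $\R$.
\end{theorem}

For a fixed wave frequency the boundaries can be located much more precisely.

\begin{theorem}\label{T4}
Let $N\ge2$ and $l\ge2N+1$. Fix $\alpha$ such that $\nu_0=(\alpha-\alpha_0)/\beta_0$ satisfies $j\nu_0\notin\Z$ for $j=1,\dots,N$. Then there are $C,\gamma_*>0$ and functions $\beta_\pm(\gamma)$, obtained from a finite recursion, with
\[
\beta_\pm(\gamma)=\beta_0\pm\frac{\gamma^2\max(\pm G_{\nu_0})}{\beta_0^2+(\alpha-\alpha_0)^2}+O(\gamma^4),
\]
such that the following holds for $0<\gamma\le\gamma_*$.

(i) If $\beta_-(\gamma)+C\gamma^{N+1}<\beta<\beta_+(\gamma)-C\gamma^{N+1}$, then every nearby solution is frequency locked. If there is no interval on which $G_{\nu_0}$ is constant, then for any $\varepsilon>0$ these solutions are $\varepsilon$-locked once $\gamma$ is small enough.

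(ii) If $\beta<\beta_-(\gamma)-C\gamma^{N+1}$ or $\beta>\beta_+(\gamma)+C\gamma^{N+1}$, then every nearby solution drifts.
\end{theorem}

So, if $G$ is not constant, then for all $\alpha$ outside a discrete set the section $\alpha=\mathrm{const}$ of the locking region is an open horn that reaches down to the point $(\beta,\gamma)=(\beta_0,0)$. It has no slits at interior critical values. For large $\alpha$ it agrees with \eqref{old}, except that near a resonance the pole in \eqref{pole} bends its lower end away.

We do not classify the motion in the boundary strips. Nor do we classify it in the resonance wedges $q>q_*$ when Theorems~\ref{T1} and~\ref{T2} do not apply; there we only reduce the phases to a planar system (Lemma~\ref{Lplanar}). We also do not construct the invariant manifolds of \cite[Theorem 2.2]{RSTTY} in the enlarged region.

\section{Averaging}\label{s3}

From now on $C$ and the constants in $O(\cdot)$ do not depend on the parameters or on the solution, unless stated otherwise. We use the time $\tau=\beta t$ and put
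\[
\lambda=1-\beta_0/\beta,\qquad E=e^{i(\nu\tau-\arctan\nu)},
\]
so that $(1+i\nu)\mu E=(\gamma/\beta)e^{i\nu\tau}$. We substitute
\[
y=e^{i\alpha_0t}\bigl(y_1+\mu Ea(\tau)\bigr),\qquad Z=(x,y_1).
\]
This is the first substitution of \cite[Sec.~3]{RSTTY}, modified so that it is usable for all $\alpha$. It gives
\begin{equation}\label{Z}
Z'=(1-\lambda)X(x,y_1+\mu Ea)+\bigl(0,\mu E(a-a')\bigr).
\end{equation}

We write $y$ again for $y_1$ and regard vector fields as derivations. Put
\[
\cL=X+\partial_\tau,\qquad D=a(\tau)\partial_y,\qquad Y=\beta_0^{-1}g\cdot\nabla_x,
\]
\[
V=a[\partial_y,X]+(a-a')\partial_y=D-[\cL,D].
\]
The conjugate derivations are denoted by $\bar D$ and $\bar V$. From the form of $X$ we get
\begin{equation}\label{comm}
[\bar D,[D,\cL]]=|a|^2Y .
\end{equation}
The Taylor expansion of $X$ in $(y,\bar y)$ ends with the mixed second derivative. Hence, along a solution of \eqref{Z} that stays in a fixed compact set, every $C^1$ function $u(Z,\tau)$ satisfies
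\begin{equation}\label{der}
\frac{du}{d\tau}=\cL u-\lambda Xu+\mu(EVu+\bar E\bar Vu)+\mu^2|a|^2Yu+O(\mu|\lambda|\,|\nabla_Zu|).
\end{equation}

\section{Local coordinates}\label{s4}

Let $\pi(Z)=(x_0(\Psi),e^{i\Phi}y_0(\Psi))$ be the projection onto $\cT$. It commutes with $\phi^s$ and with the rotations $\mathcal R_\varphi(x,y)=(x,e^{i\varphi}y)$.

\begin{lemma}\label{Lcoord}
The phases $\Psi,\Phi$ are $C^l$ near $\cT$, and $X\Psi=1$, $X\Phi=0$. There are $\kappa>0$ and a compact neighborhood $U$ of $\cT$, invariant under rotations and under $\phi^s$ for $s\ge0$, such that
\begin{equation}\label{decay}
\|(u-u\circ\pi)\circ\phi^s\|_{C^\ell(U)}\le Ce^{-\kappa s}\|u\|_{C^{\ell+1}(U)}
\qquad(s\ge0,\ 0\le\ell<l).
\end{equation}
\end{lemma}

\begin{proof}
The $C^l$ map $\phi^{2\pi}$ fixes every point of $\cT$. In polar coordinates its derivative at $w_0=Z_0(0)$ is block triangular over the monodromy matrix of \eqref{red}. It is the identity on the tangent plane of $\cT$, and by (H) its other $n$ eigenvalues lie in the open unit disc. The stable manifold theorem \cite{HPS} gives an $n$-dimensional $C^l$ disc $W\ni w_0$, transversal to $\cT$, which $\phi^{2\pi}$ maps into itself with derivative of norm less than $1$ in suitable coordinates. Differentiating $\phi^{2\pi(j+1)}=\phi^{2\pi}\circ\phi^{2\pi j}$ and using induction on the order of the derivative, we see that $\phi^{2\pi j}|_W\to w_0$ exponentially in $C^l$.

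The map $(\psi,\varphi,w)\mapsto\mathcal R_\varphi\phi^\psi(w)$, $w\in W$, is a local $C^l$ diffeomorphism near $w=w_0$. In these coordinates $\Psi=\psi$ and $\Phi=\varphi$, and $\pi$ replaces $w$ by $w_0$. This proves the first assertion. It also gives $|\phi^sZ-\phi^s\pi Z|\le Ce^{-\kappa s}|Z-\pi Z|$. For large $s_0$, the rotation invariant function
\[
L(Z)=\int_0^{s_0}|\phi^sZ-\phi^s\pi Z|^2\,ds
\]
is therefore comparable to $|Z-\pi Z|^2$ and satisfies
\begin{equation}\label{lyap}
XL\le-\tfrac12|Z-\pi Z|^2,\qquad|\nabla L|\le C|Z-\pi Z| .
\end{equation}
Let $U$ be a small sublevel set of $L$. For $s=2\pi j+s'$ with $0\le s'<2\pi$, the function in \eqref{decay} is, in our coordinates,
\[
u(\psi+s',\varphi,\phi^{2\pi j}w)-u(\psi+s',\varphi,w_0).
\]
The chain rule and the mean value theorem give \eqref{decay}.
\end{proof}

We choose $\delta_0$ so that $U$ contains the $2\delta_0$-neighborhood of $\cT$.

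\begin{lemma}\label{Ltrap}
For small $\mu$, every nearby solution has $Z\in U$ for all $t\ge t_0$, and
\[
\|x(t)-x_0(\psi(t))\|+\bigl||y(t)|-r_0(\psi(t))\bigr|\le C\mu
\]
for all large $t$, where $y(t)$ is the original variable.
\end{lemma}

\begin{proof}
By \eqref{Z}, $Z'=(\beta_0/\beta)X+O(\mu)$. So \eqref{lyap} gives $L'\le-C^{-1}L+C\mu\sqrt L$. Hence $U$ is forward invariant, and eventually $|Z-\pi Z|\le C\mu$. The original point differs from a rotation of $Z$ by $O(\mu)$.
\end{proof}

Two consequences will be used below. If $|\psi(t)-\beta t-\sigma|\le\varepsilon$ for large $t$, then the solution is $C(\varepsilon+\mu)$-locked. Conversely, $\Psi$ is a Lipschitz function of $(x,|y|)$. So for an $\varepsilon$-locked solution with small $\varepsilon$, the difference $\psi(t)-\beta t$ eventually stays within $C\varepsilon$ of a constant.

Let $\cC^\ell$ be the space of functions $w(Z,\tau)$ on $U\times\R/2\pi\Z$ whose $Z$-derivatives up to order $\ell$ are continuous in $(Z,\tau)$. Its norm is denoted by $\|\cdot\|_\ell$. We say that $w$ has \emph{weight} $j$ if $w(\mathcal R_\varphi Z,\tau)=e^{-ij\varphi}w(Z,\tau)$. The operators $\cL,X,Y$ preserve the weight, $D$ and $V$ raise it by one, and $\bar D$ and $\bar V$ lower it by one. The functions $D\Psi$ and $D\Phi$ have weight $1$.

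For $w$ of weight $j$ and $k\in\Z$ put
\[
[w]_k(\theta)=\frac1{2\pi}\int_0^{2\pi}w(Z_0(\theta+s),s)e^{iks}\,ds,\qquad
\Pi_kw=[w]_k(\Psi-\tau)\,e^{-ij\Phi-ik\tau}.
\]
Both are defined to be zero if $k\notin\Z$. We write $\langle w\rangle=[w]_0$. Note that $[\cL w]_k=-ik[w]_k$ and $(c_k,d_k)=([D\Psi]_k,[D\Phi]_k)$.

Let $T^sw(Z,\tau)=w(\phi^sZ,\tau+s)$ and $w^\circ(Z,\tau)=w(\pi Z,\tau)$. Then $T^sw^\circ$ is $2\pi$-periodic in $s$. For $\sigma\notin\Z$ define
\begin{equation}\label{R}
R_\sigma w=\frac{1}{1-e^{2\pi i\sigma}}\int_0^{2\pi}e^{i\sigma s}T^sw^\circ\,ds+\int_0^\infty e^{i\sigma s}T^s(w-w^\circ)\,ds .
\end{equation}
By \eqref{decay}, $R_\sigma$ maps $\cC^{\ell+1}$ boundedly into $\cC^\ell$ for $\ell<l$. It preserves weights and commutes with $T^s$, hence with $\cL$. Differentiation of $T^sR_\sigma w$ at $s=0$ gives $(\cL+i\sigma)R_\sigma w=-w$. Since \eqref{R} is the Abel sum of $\int_0^\infty e^{i\sigma s}T^sw\,ds$, definition \eqref{Gnu} reads
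\begin{equation}\label{Gnu2}
G_\nu=2\beta_0(1+\nu^2)\,\Re\langle\bar DR_\nu D\Psi\rangle .
\end{equation}

\begin{lemma}\label{Lhom}
Let $k\in\Z$ and $|\sigma-k|\le\frac12$, or let $k\in\frac12+\Z$ and $|\sigma-k|\le\frac14$. The operator $R_{\sigma,k}=R_\sigma(I-\Pi_k)$ extends continuously to $\sigma=k$. If $w\in\cC^{\ell+1}$ has weight $j$ and $\ell<l$, then $u=R_{\sigma,k}w$ has weight $j$ and
\[
(\cL+i\sigma)u=\Pi_kw-w,\qquad[u]_k=0,\qquad\|u\|_\ell\le C\|w\|_{\ell+1}.
\]
If also $\cL w\in\cC^{\ell+1}$, then $|\sigma|\,\|u\|_\ell\le C(\|w\|_\ell+\|\cL w\|_{\ell+1})$. The constants do not depend on $\sigma$ or $k$.
\end{lemma}

\begin{proof}
For $k\notin\Z$ the denominator in \eqref{R} is bounded away from zero. For $k\in\Z$ we have
\[
\Pi_kw=\frac1{2\pi}\int_0^{2\pi}e^{iks}T^sw^\circ\,ds,\qquad R_\sigma\Pi_kw=\frac{i}{\sigma-k}\Pi_kw .
\]
Hence $R_{\sigma,k}$ is given by \eqref{R} with the kernel of the first integral replaced by
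\[
e^{iks}\Bigl(\frac{e^{i(\sigma-k)s}}{1-e^{2\pi i(\sigma-k)}}-\frac{i}{2\pi(\sigma-k)}\Bigr).
\]
This kernel is uniformly bounded and has a removable singularity at $\sigma=k$. That proves the equation and the first estimate. The equation gives $(\sigma-k)[u]_k=0$, so $[u]_k=0$ by continuity in $\sigma$. The last estimate follows from $i\sigma u=\Pi_kw-w-R_{\sigma,k}\cL w$.
\end{proof}

If $\ell\ge1$, then $\partial_\tau u=\cL u-Xu$ is continuous, so \eqref{der} applies to $u$. The operator $R_{0,0}$ maps real functions to real functions.

\section{Existence of the reduced system}\label{s5}

The next lemma holds for all wave frequencies, resonant or not. Subscripts $1,2$ on $A,B,H$ denote components.

\begin{lemma}\label{Lplanar}
Let $\mu$ be small. For every nearby solution there is a $C^1$ function $\Xi=(\vartheta,\omega)$ of $\tau$ with $|\vartheta-(\psi-\beta t)|\le C\mu$ and
\begin{equation}\label{planar}
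\begin{split}
\Xi'={}&(-\lambda,\delta)+2\mu\Re\bigl(A(\vartheta)e^{i\omega}\bigr)+\mu^2B(\vartheta)\\
&+2\mu^2\Re\bigl(H(\vartheta)e^{2i\omega}\bigr)+O(\mu^3+\mu|\lambda|).
\end{split}
\end{equation}
Here $A=(1+ik)(c_k,-d_k)$. The periodic functions $B$ and $H$ depend only on $\nu$ and $k$. The functions $A,B,H$ are uniformly bounded in $C^2$, and
\begin{equation}\label{BH}
\|\beta_0B_1-G\|_{C^0}+\|H\|_{C^0}\le C/(1+|\nu|).
\end{equation}
\end{lemma}

\begin{proof}
Put $\xi=(\xi_1,\xi_2)=(\Psi-\tau,\ \delta\tau-\arctan\nu-\Phi)$, evaluated at $(Z,\tau)$. Then $\cL\xi=(0,\delta)$ and $X\xi=(1,0)$. For $w$ of weight $j$ we have
\begin{equation}\label{EPi}
E^j\,\Pi_{jk}w=[w]_{jk}(\xi_1)e^{ij\xi_2}.
\end{equation}
By \eqref{der},
\[
\xi'=(-\lambda,\delta)+2\mu\Re(Ew_1)+\mu^2|a|^2Y\xi+O(\mu|\lambda|),
\]
where $w_1=V\xi=(1-\cL)(D\Psi,-D\Phi)$. This function does not depend on the parameters. It has weight $1$ and satisfies $w_1\in\cC^4$, $\cL w_1\in\cC^3$ and $[w_1]_k=A$.

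Let $u_1=R_{\nu,k}w_1$. By Lemma~\ref{Lhom},
\begin{equation}\label{u1}
\|u_1\|_3\le C,\qquad\|u_1\|_1\le C/(1+|\nu|),\qquad[u_1]_k=0 .
\end{equation}
Put $\tilde\xi=\xi+2\mu\Re(Eu_1)$ and $\mathcal N(\xi)=2\Re(A(\xi_1)e^{i\xi_2})$. From \eqref{der} and \eqref{EPi} we obtain
\[
\tilde\xi'=(-\lambda,\delta)+\mu\mathcal N(\xi)+\mu^2\bigl(w_0+2\Re(E^2w_2)\bigr)+O(\mu^3+\mu|\lambda|),
\]
where $w_0=|a|^2Y\xi+2\Re\bar Vu_1$ has weight $0$ and $w_2=Vu_1$ has weight $2$. Define
\[
B=\langle w_0\rangle,\qquad H=[w_2]_{2k}.
\]
Since $\beta_0\langle|a|^2Y\Psi\rangle=G$, the asserted bounds follow from \eqref{u1}.

The Jacobian matrix of $\mathcal N$ at $\xi$ is $2\Re(EJ)$, where
\[
J=\bigl(A'(\xi_1),\,iA(\xi_1)\bigr)e^{-i\Phi-ik\tau}
\]
has weight $1$ and vanishes if $k\notin\Z$. Therefore
\[
\mathcal N(\xi)=\mathcal N(\tilde\xi)-2\mu\Re(\bar Ju_1+E^2Ju_1)+O(\mu^2).
\]
Put $\tilde w_0=w_0-2\Re\bar Ju_1$ and $\tilde w_2=w_2-Ju_1$. These functions are uniformly bounded in $\cC^2$. As $[u_1]_k=0$, we still have $\langle\tilde w_0\rangle=B$ and $[\tilde w_2]_{2k}=H$. Finally let
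\[
\Xi=\tilde\xi+\mu^2R_{0,0}\tilde w_0+2\mu^2\Re\bigl(E^2R_{2\nu,2k}\tilde w_2\bigr).
\]
By Lemma~\ref{Lhom}, \eqref{der} and \eqref{EPi},
\[
\Xi'=(-\lambda,\delta)+\mu\mathcal N(\tilde\xi)+\mu^2B(\xi_1)+2\mu^2\Re\bigl(H(\xi_1)e^{2i\xi_2}\bigr)+O(\mu^3+\mu|\lambda|).
\]
Since $\Xi-\tilde\xi=O(\mu^2)$ and $\Xi-\xi=O(\mu)$, this is \eqref{planar}.
\end{proof}

In terms of $A$, the function $K_k$ of \eqref{pole} is $K_k=2\Re(iA_1'\bar A_1-A_1\bar A_2)$.

\begin{lemma}\label{LGnu}
For $\nu\notin\Z$ we have $G_\nu=\beta_0(B_1+K_k/\delta)$.
\end{lemma}

\begin{proof}
Let $v=R_\nu V\Psi$. We compute $\Gamma=\langle|a|^2Y\Psi+2\Re\bar Vv\rangle$ in two ways.

If $k\notin\Z$, then $v$ is the first component of $u_1$, and $\Gamma=B_1$. If $k\in\Z$, then $v$ exceeds that component by $(i/\delta)A_1(\Psi-\tau)e^{-i\Phi-ik\tau}$. Applying $\bar V$ to this term gives
\[
(i/\delta)\bigl(A_1'\bar V\Psi-iA_1\bar V\Phi\bigr)e^{-i\Phi-ik\tau},
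\]
whose mean is $(iA_1'\bar A_1-A_1\bar A_2)/\delta$. Hence $\Gamma=B_1+K_k/\delta$.

On the other hand, $\langle\cL w\rangle=0$ for every $w$, so $\langle\bar Vv\rangle=\langle\bar D(1+\cL)v\rangle$. Let $v_0=R_\nu D\Psi$. Then $v=(1-\cL)v_0$ and $\cL v_0=-i\nu v_0-D\Psi$, which gives
\[
(1+\cL)v=(1+\nu^2)v_0-i\nu D\Psi+\cL D\Psi .
\]
The function $\bar DD\Psi$ is real. By \eqref{comm} and $\cL\Psi=1$,
\[
\langle|a|^2Y\Psi\rangle=-2\Re\langle\bar D\cL D\Psi\rangle .
\]
Thus $\Gamma=2(1+\nu^2)\Re\langle\bar Dv_0\rangle$, which equals $G_\nu/\beta_0$ by \eqref{Gnu2}.
\end{proof}

\section{Investigation of the reduced system}\label{s6}

All locking statements will come from the following observation. It needs no hyperbolicity.

\begin{lemma}\label{Lbar}
Let $\Lambda$ be continuous and $2\pi$-periodic, let $\varrho>0$, and let $\Theta\in C^1[t_0,\infty)$ satisfy
\[
|\dot\Theta-\Lambda(\Theta)|\le\tfrac12\bigl(|\Lambda(\Theta)|+\varrho\bigr).
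\]

(i) If $\min\Lambda<-\varrho$ and $\max\Lambda>\varrho$, then $\Theta$ is bounded, and $|\Lambda|\le\varrho$ on the interval $I=[\liminf\Theta,\limsup\Theta]$.

(ii) If $\min|\Lambda|>\varrho$, then $\liminf_{t\to\infty}|\Theta(t)|/t>0$.
\end{lemma}

\begin{proof}
Where $|\Lambda(\Theta)|>\varrho$, the derivative $\dot\Theta$ has the sign of $\Lambda(\Theta)$ and modulus at least $(|\Lambda(\Theta)|-\varrho)/2$. This proves (ii). It also shows that a level with $\Lambda>\varrho$ can be crossed only upwards, and a level with $\Lambda<-\varrho$ only downwards. In case (i) both kinds of levels recur periodically, so $\Theta$ is bounded. If $I$ has interior points, each of them is crossed in both directions, so $|\Lambda|\le\varrho$ on $I$. If $I$ is a point, then $|\Lambda|>\varrho$ at that point would keep $\dot\Theta$ away from zero for large $t$, which is impossible.
\end{proof}

Next we average \eqref{planar} over $\omega$. Let $\delta\ne0$ and put
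\[
\vartheta_1=\vartheta+\frac{2\mu}{\delta}\Re\bigl(iA_1(\vartheta)e^{i\omega}\bigr).
\]
Then
\[
\vartheta_1'=\vartheta'-2\mu\Re(A_1e^{i\omega})+\frac{2\mu}{\delta}\Re\Bigl(e^{i\omega}\bigl(iA_1'\vartheta'-A_1(\omega'-\delta)\bigr)\Bigr).
\]
In the last term we insert $(\vartheta',\omega'-\delta)=2\mu\Re(Ae^{i\omega})+O(|\lambda|+\mu^2)$. This yields
\begin{equation}\label{th1}
\begin{split}
\vartheta_1'={}&-\lambda+\mu^2\Bigl(B_1+\frac{K_k}{\delta}\Bigr)(\vartheta)+2\mu^2\Re\bigl(\tilde H(\vartheta)e^{2i\omega}\bigr)\\
&+O\Bigl(\Bigl(\mu+\frac{\mu\|A_1\|_{C^1}}{|\delta|}\Bigr)(|\lambda|+\mu^2)\Bigr),
\end{split}
\end{equation}
where $\tilde H=H_1+(iA_1'A_1-A_1A_2)/\delta$.

\begin{lemma}\label{Llaw}
Let $\delta\ne0$ and let $q$ be small. For every nearby solution there is a $C^1$ function $\Theta$ with $|\Theta-(\psi-\beta t)|\le Cq$ and
\[
\bigl|\dot\Theta-\mu^2G_\nu(\Theta)+\beta-\beta_0\bigr|\le Cq\bigl(|\beta-\beta_0|+S\mu^2\bigr).
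\]
\end{lemma}

\begin{proof}
We have $\|A\|_{C^2}\le C\varkappa_k$, and so $\|\tilde H\|_{C^1}+\|G_\nu\|_{C^1}\le CS$. Also
\[
\mu^2S\le\mu^2S/|\delta|\le q+q^2 .
\]
Put $\Theta=\vartheta_1+(\mu^2/\delta)\Re(i\tilde H(\vartheta)e^{2i\omega})$. Then $\Theta-\vartheta=O(q)$. The derivative of the added term cancels the term with $\tilde H$ in \eqref{th1}, up to an error
\[
O\bigl(\mu^2S|\delta|^{-1}(\mu\varkappa_k+\mu^2+|\lambda|)\bigr)=O\bigl(q(|\lambda|+S\mu^2)\bigr).
\]
Replacing $\vartheta$ by $\Theta$ in the argument of $B_1+K_k/\delta=G_\nu/\beta_0$ costs $O(qS\mu^2)$. It remains to multiply by $\beta$, using $\beta\lambda=\beta-\beta_0$ and $(\beta/\beta_0-1)\mu^2G_\nu=O(q|\lambda|)$.
\end{proof}

\begin{lemma}\label{Lhigh}
Under the hypotheses of Theorem~\ref{T4}, there is a function $b(\theta,\gamma)$, continuous and $2\pi$-periodic in $\theta$, with
\[
b(\theta,\gamma)=\beta_0+\frac{\gamma^2G_{\nu_0}(\theta)}{\beta_0^2+(\alpha-\alpha_0)^2}+O(\gamma^4),
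\]
such that, for small $\gamma$, every nearby solution has a $C^1$ phase $\Theta=\psi-\beta t+O(\gamma)$ with
\[
\dot\Theta=\bigl(b(\Theta,\gamma)-\beta\bigr)(1+O(\gamma))+O(\gamma^{N+1}).
\]
The constants may depend on $\alpha$ and $N$.
\end{lemma}

\begin{proof}
Here we omit the shift of Section~\ref{s3} and take $Z=(x,e^{-i\alpha_0t}y)$. The proof of Lemma~\ref{Ltrap} shows that $Z$ stays in $U$. Put $\tilde\gamma=\gamma/\beta$, $\chi=\nu\tau$ and $\theta=\Psi-\tau$. Since $\nu=(1-\lambda)\nu_0$, the $\tau$-derivative of a function of $(Z,\tau,\chi)$ along solutions is given by the operator
\[
\mathcal A=\mathcal M-\lambda(X+\nu_0\partial_\chi)+\tilde\gamma\,(e^{i\chi}D+e^{-i\chi}\bar D),\qquad\mathcal M=\cL+\nu_0\partial_\chi .
\]

Say that a real function has \emph{type} $p$ if it is a sum $w=\sum e^{ij\chi}w_j$ over $|j|\le p$, $j\equiv p\pmod 2$, in which $w_j$ has weight $j$. Types add under multiplication. The operator $X+\nu_0\partial_\chi$ preserves the type, and $e^{i\chi}D+e^{-i\chi}\bar D$ raises it by one. If $w$ has type $p\le N$, then
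\begin{equation}\label{solve}
u=R_{0,0}w_0+\sum_{j\ne0}e^{ij\chi}R_{j\nu_0}w_j
\end{equation}
has type $p$ and solves $\mathcal Mu=\langle w_0\rangle(\theta)-w$.

We look for
\[
\Theta=\theta+\sum\tilde\gamma^p\lambda^{r}u_{pr},\qquad F=\sum\tilde\gamma^p\lambda^rF_{pr},
\]
with sums over $p\ge1$, $r\ge0$, $p+r\le N$, and with periodic functions $F_{pr}$ of one variable. Expand $\mathcal A\Theta+\lambda-F(\Theta)$ by Taylor's formula. Every term contains the factor $\tilde\gamma$. The coefficient of $\tilde\gamma^p\lambda^r$ is
\[
\mathcal Mu_{pr}-F_{pr}(\theta)+w_{pr},
\]
where $w_{pr}$ is determined by terms of lower total order. Inductively, $w_{pr}$ has type $p$. We let $F_{pr}$ be the mean of its weight zero part, which vanishes for odd $p$, and we define $u_{pr}$ by \eqref{solve}. Then the coefficient vanishes.

With $d=p+r$, the same induction gives $w_{pr}\in\cC^{l+1-2d}$, $F_{pr}\in C^{l+1-2d}$ and $u_{pr}\in\cC^{l-2d}$. Since $l\ge2N+1$, this regularity justifies the expansion, and
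\[
\dot\Theta=\beta F(\Theta)-(\beta-\beta_0)+O\bigl(\gamma(\gamma+|\beta-\beta_0|)^N\bigr).
\]
By \eqref{Gnu2}, $F_{20}=2\Re\langle\bar DR_{\nu_0}D\Psi\rangle=G_{\nu_0}/(\beta_0(1+\nu_0^2))$.

For fixed $\theta$ and $\gamma$, the function $\beta F(\theta)-(\beta-\beta_0)$ has $\beta$-derivative $-1+O(\gamma^2)$. So it has a unique zero $b(\theta,\gamma)$ in $[\beta_1,\beta_2]$, and it equals $(b-\beta)(1+O(\gamma^2))$. The expansion of $b$ follows from $F=\tilde\gamma^2F_{20}+O(\gamma^2|\lambda|+\gamma^4)$. Finally, $|\beta-\beta_0|\le|b-\beta|+C\gamma^2$, so the remainder is $O(\gamma|b-\beta|+\gamma^{N+1})$.
\end{proof}

\medskip\noindent\textbf{Proof of Theorem~\ref{T1}.}
Let $0<\eta<1$ be small. For large $\alpha$ the number $k$ is comparable to $\alpha$, and $\mu=(\gamma/\alpha)(1+O(1/\alpha))$. We choose $\alpha_*$ and $\mu_*$ so that $\mu\le\eta$ and $1/\alpha\le\eta$. Put
\[
n_0=\|A_1\|_{C^0},\qquad n_1=\|A_1\|_{C^1}+\|A_2\|_{C^0}.
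\]
If $M$ is large enough, \eqref{box} implies that $\mu\ge\eta^{-2}n_0$ or $|\delta|\ge\eta^{-2}n_0n_1$.

If $n_0\le\eta\mu$, we take $\Theta=\vartheta$. The first order term in the equation for $\vartheta$ in \eqref{planar} is then at most $2\eta\mu^2$.

If $n_0>\eta\mu$, then the second alternative holds. Hence $\delta\neq0$ and
\[
\mu n_1/|\delta|\le\eta,\qquad|K_k/\delta|+|\tilde H-H_1|\le C\eta^2 .
\]
In this case we take $\Theta=\vartheta_1=\vartheta+O(\eta)$ and use \eqref{th1}.

In both cases $\Theta=\psi-\beta t+O(\eta)$, and \eqref{BH} gives
\[
\Bigl|\dot\Theta-\frac{\gamma^2}{\alpha^2}\bigl(G(\Theta)-\Delta\bigr)\Bigr|\le C\eta\frac{\gamma^2}{\alpha^2}(1+|\Delta|).
\]
Since $1+|\Delta|\le C(1+|G(\Theta)-\Delta|)$, Lemma~\ref{Lbar} applies for small $\eta$, with $\Lambda=(\gamma/\alpha)^2(G-\Delta)$ and $\varrho=C_1\eta(\gamma/\alpha)^2$. If $C_1\eta<\varepsilon$, it gives (ii) and the frequency locking in (i).

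In case (i) the oscillation of $G$ on $I$ is at most $2C_1\eta$. Suppose that $G$ is not constant on any interval. By compactness, its oscillation on intervals of any given length has a positive lower bound. So the length of $I$ tends to $0$ with $\eta$, uniformly in the parameters and in the solution. Lemma~\ref{Ltrap} now gives \eqref{lock} if $\eta$ is small enough. \qed

\medskip\noindent\textbf{Proof of Corollary~\ref{Cor}.}
The functions $P(\theta+\cdot)a$, $\theta\in\R$, form a compact subset of $C^m$. Integration by parts in \eqref{ck} and the Riemann--Lebesgue lemma give $\|c_k\|_{C^0}=o(k^{-m})$. In the same way $\|c_k\|_{C^1}+\|d_k\|_{C^0}=O(k^{1-m})$. So either of the stated inequalities implies \eqref{box} for large $\alpha$. For analytic data, $P,Q$ and $a$ extend holomorphically to a strip, and these norms decay exponentially in $k$. \qed

\medskip\noindent\textbf{Proof of Theorem~\ref{T3}.}
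Let $\Lambda=\mu^2G_\nu-(\beta-\beta_0)$. Since $|G_\nu|\le CS$, the error in Lemma~\ref{Llaw} is at most $Cq(|\Lambda(\Theta)|+S\mu^2)$. For small $q_*$, Lemma~\ref{Lbar} applies with $\varrho=CqS\mu^2$ and gives (i) and (ii). Estimate \eqref{pole} follows from Lemma~\ref{LGnu} and \eqref{BH}.

By \eqref{decay}, \eqref{R} and \eqref{Gnu2}, each Fourier coefficient of $G_\nu$ extends to a meromorphic function of $\nu$ in the strip $|\Im\nu|<\kappa$. By \eqref{pole} it tends to the corresponding coefficient of $G$ as $\nu\to\infty$ through $\frac12+\Z$. If $G$ is not constant, some coefficient of nonzero index is therefore not identically zero, and its real zeros form a discrete set. \qed

\medskip\noindent\textbf{Proof of Theorem~\ref{T4}.}
Let $\beta_-(\gamma)=\min_\theta b(\theta,\gamma)$ and $\beta_+(\gamma)=\max_\theta b(\theta,\gamma)$. By Lemma~\ref{Lhigh}, Lemma~\ref{Lbar} applies with $\Lambda=b(\cdot,\gamma)-\beta$ and $\varrho=C\gamma^{N+1}$. This gives the frequency locking and the drift. In case (i) the oscillation of $G_{\nu_0}$ on $I$ is $O(\gamma)$, and $\varepsilon$-locking follows as in the proof of Theorem~\ref{T1}. \qed

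\medskip\noindent\textbf{Proof of Theorem~\ref{T2}.}
In (i) and (ii) we have $c_*\not\equiv0$, so $t_k=o(k^{-2})$ and $\varkappa_k$ is comparable to $kt_k$. The conditions on the parameters give $\nu-k\to0$, so the given integer $k$ is the point of $\frac12\Z$ nearest to $\nu$. They also give $\mu\le C\gamma/k\to0$. Since $\Delta$ is bounded, $\lambda=O(\mu^2)$.

(i) Here $\delta=M\gamma t_k/\beta$. Introduce the time $s=\delta\tau/M$, and add the constant $\arg(1+ik)$ to $\omega$. We have
\[
\mu|1+ik|t_k=(1+o(1))\frac{\delta}{M},\qquad
\frac{\mu^2}{\delta/M}\le\frac{C\gamma}{k^2t_k}\le\frac CM .
\]
So \eqref{planar} becomes
\[
\frac{d\vartheta}{ds}=2\Re\bigl(c_*(\vartheta)e^{i\omega}\bigr)+O(1/M)+o(1),\qquad\frac{d\omega}{ds}=M+O(1).
\]
Fix $M$ large, so that in particular $M/2\le d\omega/ds\le2M$. Suppose that a nearby solution is $\varepsilon_0$-locked and that $k$ is large. Then $|\vartheta-\sigma|\le C\varepsilon_0$ for some $\sigma$ and all large $s$. The angle $\omega+\arg c_*(\sigma)$ passes through $[-\pi/3,\pi/3]$ modulo $2\pi$ at arbitrarily late times, and each passage lasts at least $1/M$. If $\varepsilon_0$ is small, then $d\vartheta/ds\ge\frac12\min|c_*|$ during such a passage. So $\vartheta$ increases by at least $\min|c_*|/(2M)$. This is a contradiction if $\varepsilon_0$ is small enough.

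(ii) The hypothesis gives $\gamma\le k^2t_k/M^2$, and hence $\mu\le C\varkappa_k$. It follows that $q\le C/M$ for large $k$, and that $\varkappa_k^2/|\delta|\ge M/C$. Also $|K_k|\ge\varkappa_k^2/C$ everywhere. For large $M$, \eqref{pole} yields $\min|G_\nu|\ge S/C$, where $S\ge M/C$. On the other hand, $(\beta-\beta_0)/\mu^2$ is bounded and $qS\le CS/M$. Thus Theorem~\ref{T3}(ii) applies.

(iii) Write $\nabla\Psi(Z_0)=(p_x,p_r)$ in the variables $(x,r)$. Then $P=p_r\bar y_0/(2r_0)$, and the adjoint equation of \eqref{red} contains
\[
\beta_0p_r'=-2r_0\,g(x_0)\cdot p_x-\Re h(x_0)\,p_r .
\]
So $P\equiv0$ would imply $G\equiv0$. Hence some Fourier coefficient $\hat P_j$ is nonzero. Note that $P$ and $Q$ are smooth and do not depend on $a$.

Fix a small $\eta>0$ and replace $a$ by
\[
a(\tau)+\sum_{p\ge1}t_{k_p}e^{-i(k_p+j)\tau},\qquad t_{k_p}=\eta\,2^{-p}k_p^{-m},
\]
where the integers $k_p>|j|$ are still to be chosen. The change is $O(\eta)$ in $C^m$, so the critical points of $G$ remain nondegenerate. The $p$-th term contributes $t_{k_p}(\hat P_j,\hat Q_j)e^{ij\theta}$ to $(c_{k_p},d_{k_p})$. The original signal and the first $p-1$ terms form a fixed $C^m$ function, whose contribution to $(c_k,d_k)$ is $o(k^{-m})$ in $C^2$ as $k\to\infty$. A later term, with index $p'$, contributes $O(t_{k_{p'}})$ in $C^2$.

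We can therefore choose the $k_p$ successively, growing so fast that
\[
(c_{k_p},d_{k_p})/t_{k_p}\to(\hat P_j,\hat Q_j)e^{ij\theta}\quad\text{in }C^2
\]
and that $\gamma_0(\alpha)\le k_p^2t_{k_p}/p$ for all $\alpha\ge k_p\beta_0/2$. The limit $c_*=\hat P_je^{ij\theta}$ has no zeros.

Take $k=k_p$, $\gamma=k^2t_k/M$ and any $\Delta\in[G_-,G_+]$. For large $p$, the intermediate value theorem shows that the equations
\[
\beta=\beta_0+\Delta\gamma^2/\alpha^2,\qquad\alpha=\alpha_0+k\beta+M\gamma t_k
\]
have a solution with $\alpha\in[k\beta_0/2,2k\beta_0]$. For these parameters (i) applies, $\gamma\ge\gamma_0(\alpha)$, and $\gamma/\alpha\to0$. \qed

\end{document}
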